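\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PV}{\mathbb{P}^V(\K)}
\newcommand{\Arb}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{$R$-systems without the Matrix-Tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{$R$-system} of Galashin and Pylyavskyy extends birational rowmotion from posets to strongly connected digraphs. It rests on their theorem that the toggle relations have a unique solution, which is given by sums over arborescences and depends birationally on the input. We give a short self-contained proof of this theorem for arbitrary non-zero weights. The input and the reciprocal of the output are a right and a left null vector of the same matrix. One classical double count, applied to the digraph and to a copy with one vertex redirected, finds both kernels. Neither determinants nor positivity are used.
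\end{abstract}

\maketitle

\section{Introduction}

Recall that \emph{birational rowmotion} turns a labeling $X$ of a finite poset into a new labeling $X'$, one element at a time. At each element $v$ it solves a \emph{toggle relation}, which expresses $X_vX'_v$ through the old labels above $v$ and the new labels below $v$. Einstein and Propp~\cite{EP} built this map from the birational toggles of Kirillov~\cite{Kir} and the combinatorial rowmotion studied by Striker and Williams~\cite{SW}.

Galashin and Pylyavskyy~\cite{GP} imposed the same relations on a strongly connected digraph, where they have to be solved simultaneously. Their main theorem, stated below as Theorem~\ref{thm:main}, gives the unique solution in terms of \emph{arborescences}. They proved it by making the relations linear and invoking the Matrix-Tree theorem~\cite{Cha} to find the kernel of a weighted Laplacian.

That kernel has been studied at length. Ventcel and Freidlin~\cite{VF} showed by a double count that the arborescence sums form a null vector; see also~\cite{GKMS,PT,Sahi}. The count does not appear to say anything about uniqueness. For positive weights, uniqueness is supplied by the Perron--Frobenius theorem, as in~\cite{Ste}. For weights in an arbitrary field, which is the setting of~\cite{GP}, the standard route passes through cofactors and the Matrix-Tree theorem. The latter needs its own proof, for instance by cancelling signed terms~\cite{Cha}, by the Cauchy--Binet formula~\cite{DL}, or by the irreducibility of the determinant~\cite{Sahi}.

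In this note we remove that step altogether, by observing that \emph{the double count already implies uniqueness}. If all edges leaving a vertex $v$ are replaced by a single edge $(v,w)$, then the arborescences rooted at $v$ do not change, and the count for the new digraph determines the $w$-th coordinate of any null vector from its $v$-th coordinate. We also arrange the linear system so that $X$ and $1/X'$ are null vectors of one matrix. Each of them determines that matrix, so birationality needs no further combinatorics. The only outside tools are Gaussian elimination and the equality of row rank and column rank. The proof also covers two points left implicit in~\cite{GP}: the arborescence sums do not vanish identically, whatever the weights, and the resulting map is dominant.

We state the theorem and say where our ingredients come from in Section~\ref{sec:def}. The entire proof is in Section~\ref{sec:proof}.

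\section{Toggle relations and arborescences}\label{sec:def}

Fix an infinite field $\K$; this includes all fields allowed in~\cite{GP}. A \emph{weighted digraph} $G=(V,E,\wt)$ is a finite directed graph, without loops or repeated edges, together with a function $\wt:E\to\K^\ast$. We put $\wt(u,w):=0$ for $(u,w)\notin E$. To avoid an empty edge set we assume $n:=|V|\geq2$. We write $\PV$ for the projective space of $\K^V$.

The \emph{toggle relations} for $X,X'\in\PV$ are
\begin{equation}\label{eq:toggle}
X_vX'_v=\Bigg(\sum_{(v,w)\in E}\wt(v,w)X_w\Bigg)\Bigg(\sum_{(u,v)\in E}\frac{\wt(u,v)}{X'_u}\Bigg)^{-1}\qquad(v\in V).
\end{equation}
In a \emph{solution}, both sides must be defined. In particular, if $G$ is strongly connected then all coordinates of $X'$ must be non-zero.

\begin{definition}
Let $G$ be any weighted digraph. We denote by $\Arb(G,v)$ the set of \emph{arborescences rooted at $v$}. These are the maps $T:V\setminus\{v\}\to V$ such that every pair $(u,T(u))$ is an edge and iterating $T$ leads from every vertex to $v$. Define homogeneous polynomials
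\[
P_v(X):=\sum_{T\in\Arb(G,v)}\ \prod_{u\neq v}\wt(u,T(u))\,X_{T(u)},\qquad
S_v(X):=\sum_{(v,w)\in E}\wt(v,w)X_w,
\]
and set $\wt(T;X):=\prod_{u\neq v}\wt(u,T(u))\,X_{T(u)}/X_u$ for $T\in\Arb(G,v)$.
\end{definition}

\begin{example}\label{ex:triangle}
Take three vertices and all six edges, each of weight $1$, and put $\sigma:=X_1+X_2+X_3$. The three arborescences rooted at $1$ contribute $X_1^2$, $X_1X_2$, and $X_1X_3$. By symmetry, $P_v=\sigma X_v$ for every $v$.
\end{example}

The following is~\cite[Theorem~2.3]{GP}, with the open set made explicit.

\begin{theorem}\label{thm:main}
Suppose that the weighted digraph $G$ is strongly connected. Then the Zariski open set
\[
O:=\{X\in\PV\mid X_v\,S_v(X)\,P_v(X)\neq0\text{ for all }v\in V\}
\]
is non-empty. For each $X\in O$, the relations~\eqref{eq:toggle} have exactly one solution $X'\in\PV$, namely
\begin{equation}\label{eq:formula}
X'_v=\frac{X_v}{\sum_{T\in\Arb(G,v)}\wt(T;X)}=\frac{\prod_{u\in V}X_u}{P_v(X)}.
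\end{equation}
The map $\phi:\PV\dashrightarrow\PV$ sending $X$ to $X'$ is birational.
\end{theorem}

\begin{example}
In Example~\ref{ex:triangle} we get $\phi(X)=(1/X_1:1/X_2:1/X_3)$. On the other hand, at the point $X=(1:1:-2)\notin O$ over $\mathbb{Q}$, every $X'$ with $1/X'_1+1/X'_2+1/X'_3=0$ solves~\eqref{eq:toggle}. So once signs are allowed, strong connectivity alone does not force uniqueness.
\end{example}

\begin{remark}
The idea of treating~\eqref{eq:toggle} as a linear system is from~\cite[Section~6]{GP}. Lemma~\ref{lem:kernel}(i) below and its proof are those of Ventcel and Freidlin, as presented in~\cite[Section~3]{PT}; a special case of this count also appears at the end of~\cite[Section~14]{GP}. Pitman and Tang~\cite[Section~3]{PT} redirect a vertex in the same way as we do, in order to compute mean first passage times. Inverting a map by reading bilinear equations in the other direction is classical for Cremona transformations; see~\cite{RS} for a general criterion. Our contribution is to use the redirection to obtain the rank over any field, and to deduce the whole theorem from it.
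\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given a weighted digraph $G$ and a column vector $X\in(\K^\ast)^V$, define the $V\times V$ matrix
\[
M:=\diag\big(S_v(X)/X_v\big)_{v\in V}-\big(\wt(u,w)\big)_{u,w\in V}.
\]
By construction, $MX=0$. For a row vector $Y$, the equation $YM=0$ reads
\begin{equation}\label{eq:left}
Y_v\,S_v(X)=X_v\sum_{(u,v)\in E}\wt(u,v)\,Y_u\qquad(v\in V).
\end{equation}
Let $P$ denote the row vector $(P_v(X))_{v\in V}$.

\begin{lemma}\label{lem:kernel}
Let $G$ be any weighted digraph, not necessarily strongly connected, and let $X\in(\K^\ast)^V$.
\begin{enumerate}
\item[\textup{(i)}] We have $PM=0$.
\item[\textup{(ii)}] If $P_v(X)\neq0$ for some $v$, then every $Z\in\K^V$ with $MZ=0$ is a multiple of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $v$. Consider all ways to choose one outgoing edge at each vertex so that the chosen edges lead from every vertex to $v$. Weigh a choice by the product of $\wt(u,w)X_w$ over its edges $(u,w)$. Each choice has exactly one cycle, and this cycle passes through $v$. Deleting the cycle edge that leaves $v$ is a bijection onto pairs consisting of an edge $(v,w)$ and an arborescence rooted at $v$. Deleting the cycle edge that enters $v$ is a bijection onto pairs consisting of an edge $(u,v)$ and an arborescence rooted at $u$. In both cases the inverse puts the edge back. Thus for $Y=P$, both sides of~\eqref{eq:left} equal the total weight of all choices.

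(ii) Let $w\neq v$. Replace all edges leaving $v$ by the single edge $(v,w)$ of weight $1$, and let $\tilde M$ and $\tilde P$ be the matrix and the vector of the new digraph, with the same $X$. The matrices $M$ and $\tilde M$ agree outside row $v$, so $\tilde MZ$ vanishes outside coordinate $v$. An arborescence rooted at $v$ uses no edge leaving $v$, so $\tilde P_v=P_v$. Now (i) for the new digraph gives
\[
0=\tilde P\tilde MZ=P_v(X)\Big(\frac{X_w}{X_v}Z_v-Z_w\Big).
\]
Since $w$ was arbitrary, $Z=(Z_v/X_v)X$.
\end{proof}

Different arborescences can contribute the same monomial to $P_v$, and their coefficients can cancel. The next lemma shows that one term always survives.

\begin{lemma}\label{lem:nonzero}
If $G$ is strongly connected, then each $P_v$ is a non-zero polynomial.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,n$ in weakly increasing order of their directed distance to $v$, so that $v=1$. For $u>1$, let $T_0(u)$ be the smallest out-neighbor of $u$. Then $T_0(u)<u$, so $T_0\in\Arb(G,v)$. Every other $T\in\Arb(G,v)$ satisfies $\sum_uT(u)>\sum_uT_0(u)$. Hence $T_0$ contributes the only term of lowest degree to $P_v(t,t^2,\dots,t^n)$, and its coefficient is a product of non-zero weights.
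\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomials $X_v$, $S_v$, and $P_v$ are non-zero and $\K$ is infinite, so $O$ is non-empty.

Let $X\in O$. For $X'$ with non-zero coordinates, put $Y_v:=1/X'_v$. Clearing denominators turns~\eqref{eq:toggle} into~\eqref{eq:left}. This step is reversible, because $Y_vS_v(X)\neq0$ forces the sum in~\eqref{eq:left} to be non-zero. So $X'$ is a solution if and only if $YM=0$. By Lemma~\ref{lem:kernel}(ii), $M$ has rank $n-1$, so its left kernel is a line. By Lemma~\ref{lem:kernel}(i), this line is spanned by $P$, whose coordinates are non-zero. Therefore the unique solution in $\PV$ is $(1/P_v(X))_{v\in V}$, which is~\eqref{eq:formula}.

It remains to recover $X$ rationally from $X'$. Fix $r\in V$, set $X_r=1$, and let the other $X_v$ be indeterminates. The previous paragraph applies over the function field $L$ of $\PV$ that they generate. Let $L'\subseteq L$ be the subfield generated over $\K$ by the ratios $X'_v/X'_u$. By~\eqref{eq:left}, the diagonal entries of $M$ are
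\[
\frac{S_v(X)}{X_v}=\sum_{(u,v)\in E}\wt(u,v)\frac{X'_v}{X'_u},
\]
so all entries of $M$ lie in $L'$. By Lemma~\ref{lem:kernel}(ii), $X$ is the only solution over $L$ of the linear system $MZ=0$, $Z_r=1$. Gaussian elimination finds this solution without leaving $L'$. Hence $L'=L$. This says that $\phi$ induces an automorphism of the function field, that is, $\phi$ is birational.
\end{proof}

\begin{remark}
The same lemmas give a formula for the inverse. Let $G^\op$ be $G$ with all edges reversed, and let $P_v^\op$ be its arborescence polynomials. For $X\in O$ and $Y=1/\phi(X)$, equation~\eqref{eq:left} shows that the matrix attached to $G^\op$ and $Y$ is the transpose of $M$. By Lemma~\ref{lem:kernel}(i) for $G^\op$ and Lemma~\ref{lem:kernel}(ii) for $G$, the vector $(P_v^\op(Y))_{v\in V}$ is a multiple of $X$. It is non-zero for generic $X$, by Lemma~\ref{lem:nonzero} for $G^\op$ and the dominance of $\phi$. Thus $\phi^{-1}(X')=(P^\op_v(1/X'))_{v\in V}$, where reciprocals are taken coordinatewise.
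\end{remark}

\end{document}
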